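\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[subsection]{Remarks}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{The fundamental group without Galois objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Grothendieck's theorem that a Galois category is
equivalent to the category of finite continuous sets under the automorphism
group of its fibre functor, and of the resulting classification of the \'etale
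coverings of a connected scheme. Automorphisms of the fibre functor are obtained
by solving the equations of naturality, finitely many at a time, and open
subgroups are realized as stabilizers in symmetric powers. The proof uses neither
connected objects nor Galois objects. For schemes it uses neither descent nor the
local triviality of \'etale coverings.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{}
The theory of the fundamental group in SGA~1 \cite{SGA} rests on Theorem V~4.1,
known as the main theorem of Galois categories (see for instance
\cite{AHLS,Len}), and on its application to \'etale coverings in V~7. We prove
both, including the assertions of V~4.1 about the pro-object and the
quasi-inverse functor. Our axioms are formally weaker than the original ones, and
the base scheme need not be locally noetherian. The specialization and comparison
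theorems of the later expos\'es are outside the scope of this note.

The abstract theorem is stated in \S\ref{s:statement} and proved in
\S\S\ref{s:stable}--\ref{s:proof}. Schemes are treated in \S\ref{s:schemes}, and
\S\ref{s:compl} adds some complements. A reference such as V~4.1 is to SGA~1 and
serves only for comparison: no result of that volume is used. We assume
Tychonoff's theorem for finite sets, Nakayama's lemma, and the first properties
of categories, profinite groups, schemes and locally free modules.

\subsection{}
The difficulty of the theorem is to produce enough automorphisms of the fibre
functor~$F$. The original proof, those of Lenstra \cite{Len}, Cadoret \cite{Cad}
and Dubuc--Sanchez de la Vega \cite{DV}, and that of the Stacks project
\cite[Tag 0BMQ]{Stacks}, which is the shortest known to us, all do this through
Galois objects. Up to order, the steps are as follows.
\begin{enumerate}
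\item[(i)] Introduce connected objects, and show that a morphism from such an
object is determined by its value at one point.
\item[(ii)] Show that each connected object is dominated by a Galois object.
\item[(iii)] Arrange the pointed Galois objects in a projective system that
pro-represents $F$.
\item[(iv)] Construct surjective transition homomorphisms between their
automorphism groups, and let the limit act on $F$.
\end{enumerate}
Here these four steps are replaced by one compactness argument
(\ref{lem:compact} and \ref{prop:stable}). The pro-object and its Galois terms are
read off from the equivalence at the end. The approaches through topoi or
Fra\"iss\'e limits \cite{Barr,Car,HS} reach more general statements and need more
machinery.

For schemes, the usual proofs must also show that the quotient of an \'etale
covering by a finite group is an \'etale covering with the expected fibre. SGA~1
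does this with decomposition and inertia groups (V~1--3), while \cite{Len,Stacks}
split the covering by a faithfully flat base change and then descend. We need only
the quotients $X^m/\fS_m$. For these the group permutes a local basis of the
algebra, so the invariants can be written down.

\subsection{}
The ingredients have precedents, mostly in logic. Proposition~\ref{prop:stable}
is a categorical form of Krasner's theorem that invariant relations are definable
\cite{Kra} (see \cite[\S2.1]{BE}). Lemma~\ref{lem:compact} is proved by the method
of diagrams of model theory; compare also \cite{Gei}. The device in
Lemma~\ref{lem:open}, of coding a subgroup by an unordered orbit, comes from
classical Galois theory, and we take it from Poizat \cite{Poi} as presented by
Medvedev and Takloo-Bighash \cite{MT}. The use of graphs to prove fullness is that
of \cite[Tag 0BN4]{Stacks}. Lemma~\ref{lem:diag} is standard, as is the
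computation of symmetric tensors in Lemma~\ref{lem:sym} (see \cite[5.5]{Del}).
What we have not found in the literature is the proof obtained by combining them.

\section{Conditions on a fibre functor. Statement of the theorem}
\label{s:statement}

Let $\cC$ be an essentially small category; we replace it by an equivalent small
one. Let $F$ be a functor from $\cC$ to finite sets. We call $F(X)$ the
\emph{fibre} of $X$, and write $uy$ for $F(u)(y)$. The group
\[
\pi=\Aut(F)
\]
is a closed subgroup of the product of the permutation groups of the $F(X)$, hence
profinite. Finite intersections of stabilizers of points form a basis of
neighbourhoods of~$1$. We may regard $F$ as a functor to the category $\cC(\pi)$
of finite sets with a continuous left action of~$\pi$.

Call a subset of $F(X)$ \emph{rational} if it is the image of $F(j)$ for some
morphism $j\colon X'\to X$ such that $F(j)$ is injective. We consider three
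conditions.
\begin{enumerate}
\item[(A)] The category $\cC$ has finite limits and finite sums, and $F$ commutes
with them. Moreover $F$ is conservative: if $F(u)$ is bijective, then $u$ is an
isomorphism.
\item[(B)] For every morphism $u\colon Y\to X$, the image of $F(u)$ and its
complement in $F(X)$ are rational.
\item[(C)] For every $X$ and every $m\geq1$ there is a morphism $q\colon X^m\to Z$
such that two elements of $F(X)^m$ have the same image in $F(Z)$ if and only if
they differ by a permutation of the coordinates.
\end{enumerate}

\begin{theorem}\label{thm:main}
Under conditions \textup{(A), (B), (C)}:
\begin{enumerate}
\item[(i)] The functor $F\colon\cC\to\cC(\pi)$ is an equivalence of categories.
\item[(ii)] There are a pro-object $P$ of $\cC$, whose transition morphisms are
strict epimorphisms, and a functorial isomorphism $F(X)\simeq\Hom(P,X)$. The
topological group $\pi$ is opposite to $\Aut(P)$. For every $E$ in $\cC(\pi)$ the
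object $P\times_\pi E$ exists, and $E\mapsto P\times_\pi E$ is quasi-inverse
to~$F$.
\end{enumerate}
\end{theorem}

As in V~4, the notation $P\times_\pi E$ stands for an object representing the
functor $X\mapsto\Hom_\pi(E,\Hom(P,X))$.

\subsection{}\label{ss:axioms}
The hypotheses of V~4.1 are the following: $\cC$ has finite limits (G~1), finite
sums and quotients by finite groups of automorphisms (G~2); every morphism is a
strict epimorphism followed by the inclusion of a direct summand (G~3); $F$
preserves finite limits (G~4), preserves the sums and quotients of (G~2) and takes
strict epimorphisms to surjections (G~5), and is conservative (G~6).

These hypotheses include (A). Given $u\colon Y\to X$, (G~3) and (G~5) provide a
decomposition $X=X'\amalg X''$ such that $F(X)=F(X')\amalg F(X'')$ and $F(X')$ is
the image of $F(u)$; this gives~(B). For (C), let $Z$ be the quotient of $X^m$ by
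the permutations of the factors, and apply (G~5). Thus \emph{Theorem~\ref{thm:main}
contains} V~4.1.

\section{Stable subsets of the fibres}\label{s:stable}

From now until the end of \S\ref{s:proof} we assume (A), (B), (C). The first lemma
uses only that finite limits exist and are preserved by $F$.

\begin{lemma}\label{lem:compact}
Let $x,y\in F(X)$. Suppose that for every morphism $p\colon L\to X$, if the image
of $F(p)$ contains $x$ then it contains $y$. Then some endomorphism of the functor
$F$ sends $x$ to~$y$.
\end{lemma}

Introduce an unknown $t_{Y,z}\in F(Y)$ for each object $Y$ and each $z\in F(Y)$;
it is to be the value of the endomorphism at $z$. We must solve the equations of
naturality
\begin{equation}\tag{$*$}\label{eq:nat}
v\,t_{Y,z}=t_{Y',vz}\qquad(v\colon Y\to Y',\ z\in F(Y))
\end{equation}
together with $t_{X,x}=y$. Each equation defines a closed subset of the compact
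space $\prod_{(Y,z)}F(Y)$, all of whose factors are nonempty. So it is enough to
satisfy $t_{X,x}=y$ and finitely many of the equations \eqref{eq:nat}.

These equations define a finite diagram in $\cC$, with a vertex $Y$ for each
unknown $t_{Y,z}$ that occurs, including $t_{X,x}$, and an arrow $v$ for each
chosen equation \eqref{eq:nat}. (Distinct unknowns give distinct vertices, even if
they involve the same object.) Let $L$ be its limit, an equalizer of two morphisms
between finite products, and let $p\colon L\to X$ be the projection to the vertex
$(X,x)$. Then $F(L)$ is the set of solutions of the chosen equations
\eqref{eq:nat}, and $F(p)$ is the coordinate $t_{X,x}$. The solution $t_{Y,z}=z$
shows that the image of $F(p)$ contains $x$. Hence it contains $y$, which gives the
required solution.\qed

\begin{proposition}\label{prop:stable}
A subset of $F(X)$ is rational if and only if it is stable under $\pi$.
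\end{proposition}

By naturality, an endomorphism $\sigma$ of $F$ maps every rational subset into
itself. This proves necessity. It also applies to the complement of the diagonal in
$F(Y\times Y)=F(Y)\times F(Y)$, which is rational by (B). Since
$\sigma_{Y\times Y}=\sigma_Y\times\sigma_Y$, it follows that $\sigma_Y$ is
injective, hence bijective, for every $Y$. So \emph{every endomorphism of $F$
belongs to $\pi$}.

Finite unions and finite intersections of rational subsets of $F(X)$ are rational:
apply (B) to a sum or to a fibre product over $X$. Each $x\in F(X)$ therefore lies
in a smallest rational subset $R$, and $\pi x\subset R$. By (B), every $y\in R$
satisfies the hypothesis of \ref{lem:compact}, so $R=\pi x$. Thus orbits are
rational, and so are their unions.\qed

\section{Open subgroups. Proof of the theorem}\label{s:proof}

\begin{lemma}\label{lem:open}
Every open subgroup $H$ of $\pi$ is the stabilizer of a point of some fibre.
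\end{lemma}

The subgroup $H$ contains a finite intersection of stabilizers. Passing to a
product, we find that it contains the stabilizer of a single point $x\in F(X)$.
Let $x_1,\dots,x_m$ be the distinct elements of $Hx$, take $q\colon X^m\to Z$ as
in (C), and put
\[
z=q(x_1,\dots,x_m)\in F(Z).
\]
An element $\sigma\in\pi$ fixes $z$ if and only if $\sigma(Hx)=Hx$. This holds for
$\sigma\in H$. Conversely it implies $\sigma x=hx$ for some $h\in H$; then
$h^{-1}\sigma$ fixes $x$, so it lies in $H$, and so does~$\sigma$.\qed

\subsection{Proof of \ref{thm:main}}\label{ss:proof}
There are four points to check.

\smallskip
a) \emph{$F$ is faithful.} If $u,v\colon X\to Y$ satisfy $F(u)=F(v)$, their
equalizer $K\to X$ is bijective on fibres. It is an isomorphism by (A), so $u=v$.

\smallskip
b) \emph{$F$ is full.} The graph of an equivariant map $\varphi\colon F(X)\to F(Y)$
is a stable subset of $F(X\times Y)$. By \ref{prop:stable} there is a morphism
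$(p,r)\colon Z\to X\times Y$ that maps $F(Z)$ bijectively onto this graph. Then
$F(p)$ is bijective, $p$ is an isomorphism, and $\varphi=F(rp^{-1})$.

\smallskip
c) \emph{$F$ is essentially surjective.} Since $F$ commutes with finite sums, it is
enough to obtain $\pi/H$ for an open subgroup $H$. By \ref{lem:open} this $\pi$-set
is isomorphic to an orbit in a fibre. That orbit is rational by \ref{prop:stable},
hence isomorphic to a fibre. This proves (i).

\smallskip
d) \emph{The pro-object.} Let $G$ be a quasi-inverse of $F$, so that
\begin{equation}\tag{$**$}\label{eq:adj}
\Hom(G(E),X)\simeq\Hom_\pi(E,F(X))
\end{equation}
functorially in $E$ and $X$. Let $P$ be the projective system of the objects
$P_N=G(\pi/N)$, where $N$ runs through the open normal subgroups of $\pi$. Its
transition morphisms are strict epimorphisms, because surjections are so in
$\cC(\pi)$. By \eqref{eq:adj},
\[
\Hom(P,X)=\varinjlim_N\Hom(P_N,X)\simeq\varinjlim_N F(X)^N=F(X).
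\]
Yoneda's lemma now identifies $\Aut(P)$ with the opposite of $\pi$. Since
$\Aut(P_N)$ is the opposite of $\pi/N$, the topology of $\pi=\varprojlim\pi/N$ is
that of $\Aut(P)=\varprojlim\Aut(P_N)$. Finally, \eqref{eq:adj} says that $G(E)$ is
$P\times_\pi E$. This proves (ii).\qed

\section{Case of a connected scheme}\label{s:schemes}

An \emph{\'etale covering} of a scheme $S$ is an $S$-scheme $X=\Spec\cB$, where
$\cB$ is an $\mathcal O_S$-algebra that is locally free of finite rank as a module,
and whose fibre $\cB(s)$ at every geometric point $s\colon\Spec\Omega\to S$ is a
product of copies of the algebraically closed field $\Omega$.\footnote{This is the
usual notion of finite \'etale morphism: see I~4.9 for locally noetherian $S$, and
\cite[17.6.2]{EGA} in general.} Thus $\cB(s)$ is the algebra of $\Omega$-valued
functions on the finite set $X(s)$ of geometric points of $X$ above $s$. The
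cardinality of $X(s)$ is the rank of $\cB$, a locally constant function on $S$
called the \emph{degree}. The definition is stable under base change, finite sums,
finite products over $S$, and passage to an open and closed subscheme of $X$. (For
the last, note that a direct summand of a locally free module of finite rank is
again one.)

\begin{theorem}\label{thm:schemes}
Let $S$ be a connected scheme, $a$ a geometric point of $S$, $\cC$ the category of
\'etale coverings of $S$, and $F(X)=X(a)$. Then \textup{(A), (B), (C)} hold. Hence
the conclusions of \ref{thm:main} hold with $\pi=\pi_1(S,a)=\Aut(F)$.
\end{theorem}

We use two lemmas.

\begin{lemma}\label{lem:diag}
Let $X$ and $Y$ be \'etale coverings of $S$. The diagonal $X\to X\times_SX$ is an
open and closed immersion, and every $S$-morphism $u\colon Y\to X$ makes $Y$ an
\'etale covering of $X$.
\end{lemma}

For the first assertion we may take $S=\Spec R$ and $X=\Spec B$. The
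multiplication $B\otimes_RB\to B$ has the section $b\mapsto b\otimes1$. Its kernel
$J$ is therefore a finitely generated $R$-module whose formation commutes with base
change, and the same is true of $J/J^2$, the cokernel of $J\otimes_RJ\to J$. Every
ideal in a finite product of fields equals its square, so all geometric fibres of
$J/J^2$ vanish. By Nakayama's lemma $J=J^2$. A finitely generated ideal with this
property is generated by an idempotent, which proves the first assertion.

The graph of $u$ is a base change of the diagonal of $X$. It therefore identifies
the $X$-scheme $Y$ with an open and closed subscheme of $Y\times_SX$, which is an
\'etale covering of $X$.\qed

\begin{lemma}\label{lem:sym}
Let $X=\Spec\cB$ be an \'etale covering of $S$, and let $\cB_m$ be the subalgebra of
$\fS_m$-invariants of $\cB^{\otimes m}$. Then $Z=\Spec\cB_m$ is an \'etale covering
of $S$, and the canonical morphism $X^m\to Z$ identifies $Z(s)$ with $X(s)^m/\fS_m$
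for every geometric point $s$ of $S$.
\end{lemma}

Over an open set where $\cB$ has a basis $(e_i)$, the group $\fS_m$ permutes the
basis $(e_{i_1}\otimes\dots\otimes e_{i_m})$ of $\cB^{\otimes m}$. A tensor is
invariant exactly when its coefficients are constant on each orbit, so the sums
over the orbits form a basis of $\cB_m$. This description remains valid after any
base change. Hence $\cB_m$ is locally free of finite rank and its formation
commutes with base change. In particular $\cB_m(s)$ is the algebra of invariant
functions on $X(s)^m$, that is, of functions on $X(s)^m/\fS_m$.\qed

\subsection{Proof of \ref{thm:schemes}}
The equalizer of two morphisms $Y\to X$ of $\cC$ is an inverse image of the
diagonal, so it is open and closed in $Y$ by \ref{lem:diag}. Thus $\cC$ is closed
under finite limits and finite sums of $S$-schemes. The functor
$F=\Hom_S(\Spec\Omega,-)$ commutes with both.

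Let $u\colon Y\to X$ be a morphism of $\cC$. By \ref{lem:diag} it has a degree $d$,
which is locally constant on $X$, and whose value at $x\in F(X)$ is the number of
points of $F(Y)$ above $x$. The open and closed subschemes $\{d>0\}$ and $\{d=0\}$
of $X$ have as fibres the image of $F(u)$ and its complement. This proves (B).

If $F(u)$ is bijective, then $\{d\neq1\}$ is an \'etale covering of $S$ of degree
$0$ at $a$. It is empty, because $S$ is connected. So $Y$ is the spectrum of an
$\mathcal O_X$-algebra that is locally free of rank one. The unit section of this
algebra vanishes in no fibre and is therefore a basis, so $u$ is an isomorphism.
This completes (A). Condition (C) is \ref{lem:sym}.\qed

\section{Some complements}\label{s:compl}

The argument with the diagonal in \ref{prop:stable} also gives the uniqueness of the
fibre functor (V~5.7).

\begin{corollary}
Two functors $F$, $F'$ on $\cC$ satisfying \textup{(A), (B), (C)} are isomorphic. In
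particular, for a connected scheme $S$, the group $\pi_1(S,a)$ is independent of $a$
up to isomorphism.
\end{corollary}

Take $P=(P_N)$ as in \ref{ss:proof}~d). No $P_N$ is an initial object, so each
$F'(P_N)$ is nonempty by (A). Hence $\Hom(F,F')=\varprojlim F'(P_N)$ is nonempty;
let $\tau$ be an element. Given $X$, choose by (B) a morphism $D\to X\times X$ that
maps $F(D)$ bijectively onto the complement of the diagonal. Then
$X\amalg D\to X\times X$ is an isomorphism, so the image of $F'(D)$ is the complement
of the diagonal of $F'(X)\times F'(X)$. By naturality $\tau_X$ is injective.
Exchanging $F$ and $F'$ shows that $F(X)$ and $F'(X)$ have the same cardinality, so
$\tau_X$ is bijective.\qed

\begin{remarks}
a) The category $\cC(\pi)$ with its forgetful functor satisfies (G~1)--(G~6). By
\ref{thm:main} and \ref{ss:axioms}, these axioms are therefore equivalent to (A),
(B), (C). In particular, quotients by arbitrary finite groups exist in the category
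of \'etale coverings of a connected scheme and commute with $F$. Likewise, the
connected objects other than the initial one correspond to the transitive
$\pi$-sets, and the Galois objects are the $P_N$, up to isomorphism.

\smallskip
b) In the proof of \ref{thm:main}, the complement in (B) was used only for diagonal
morphisms. It cannot be dropped altogether, a point raised in V~4.2. Finite sets
equipped with an idempotent self-map satisfy (G~1)--(G~6) once ``inclusion of a
direct summand'' is weakened to ``monomorphism'' in (G~3). But a two-element set with
a constant self-map has a subobject without a complement, which cannot happen in any
$\cC(\pi)$. Such categories are governed by profinite monoids; see Uramoto
\cite{Ura}.
\end{remarks}

\end{document}
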